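# Low-Rank Tensor Estimation from Phaseless Observations: The Trade-Off between Samples and Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a $d_1\times\cdots\times d_p$ tensor of Tucker rank at most $r$ from Gaussian measurements whose signs are lost. Known efficient algorithms need at least a fixed fraction of $D=d_1\cdots d_p$ observations, even for phase retrieval of a rank-one matrix. For every phaseless link, order, rank and level $\ell$, we identify an explicit sample size $N_k(\ell)$, where $k$ is the generative exponent of the link. A spectral method running in time $D^{O(\ell)}$ succeeds from $CN_k(\ell)$ observations, whereas polynomial tests of degree $\ell$ fail below $cN_k(\ell)$. Neither bound contains a logarithm or a condition number. In phase retrieval we obtain exact recovery. In particular, at bounded rank, $\varepsilon D$ observations suffice in polynomial time for every $\varepsilon>0$. At large rank, the low-degree threshold is exactly $D/2$. The algorithm rests on a new lift of Tucker tensors built from rectangular Young diagrams, and on a Gaussian matrix inequality that avoids the usual logarithmic loss.

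## 1 Introduction

A $d_1\times\cdots\times d_p$ tensor has $D=d_1\cdots d_p$ entries. If its Tucker rank is at most $r$ in every mode, it is described by about
$$T_{\rm df}=r^p+r(d_1+\cdots+d_p)$$
parameters. Chen, Ding, Xia and Yuan (2025) asked how much of this saving survives when such a tensor $X^\star$ is seen through
$$y_i=f_i(\langle A_i,X^\star\rangle),\qquad i\in[n].\tag{1.1}$$
Here the $A_i$ have i.i.d. $N(0,1)$ entries, and the $f_i$ are i.i.d. copies of a possibly random link $f$, independent of the $A_i$.

For $p=3$ and five nonlinear models, they proved local convergence of Riemannian gradient descent from about $T_{\rm df}$ observations. In four of the models, the first moment $\sum_i y_iA_i$ supplies a starting point. The exception is phase retrieval. They pose its initialization as their first open problem and note that it is open even for matrices.

We treat all *phaseless* links, meaning that $f(a)$ and $f(-a)$ have the same law. Examples include the following.

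- **Phase retrieval.** Here $f(a)=|a|$, or $f(a)=a^2+\text{noise}$.
- **One-bit phase retrieval.** Here $f(a)=\mathrm{sign}(|a|-a_0)$ for a threshold $a_0>0$.
- **Mixed linear regression.** Here $f(a)=\pm a+\text{noise}$, with a hidden uniform sign.
- **Even single-index models.** An example is $f(a)=a^2e^{-a^2}$, for which second moments carry no information either.

The question we address is:

> *How many phaseless observations are needed to estimate a low-rank matrix or tensor within a given running time?*

### 1.1 Our Contributions

The answer is governed by
$$N_k(\ell)=\ell\,\beta(\ell)^{k/2},\qquad \beta(\ell)=\Big(1+\frac{r^p}{\ell}\Big)\prod_{j=1}^p\Big(1+\frac{rd_j}{\max\{\ell,r^2\}}\Big).\tag{1.2}$$
The even integer $k$ is the generative exponent of the link (Section 2.2). It equals $2$ in the first three examples and $4$ in the last. For $k=2$ and $d_1=\cdots=d_p=d\ge r^{p-1}$, there are three regimes:
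$$N_2(\ell)\asymp\begin{cases}d^p,&1\le\ell\le r^2,\\ (r^2/\ell)^p\,d^p,&r^2\le\ell\le r^p,\\ \ell\,(rd/\ell)^p,&r^p\le \ell\le rd.\end{cases}$$
Thus low rank starts to help at $\ell\asymp r^2$, and the sample size then falls to the order of $T_{\rm df}$.

*Main results.* We prove the following.

- **All phaseless links (informal version of Theorems 3.2 and 4.1).** Given $CN_k(\ell)$ observations, a spectral method estimates $\pm X^\star$ to any fixed accuracy in time $D^{O(\ell)}$. If $n\le cN_k(\ell)$ and $\ell\le cT_{\rm df}$, polynomials of degree $\ell$ cannot detect that the responses depend on the covariates.
- **Exact phase retrieval (informal version of Theorem 5.1 and Corollary 5.2).** The same sample size gives linear convergence to $\pm X^\star$, whatever its condition number. In particular, $\varepsilon D$ observations suffice in time $D^{O(r^2\varepsilon^{-1/(p-1)})}$.
- **Large rank (informal version of Theorem 5.3).** Let $1\ll r\ll\min_jd_j$. Phase retrieval is solvable in polynomial time from $(\frac12+\varepsilon)D$ observations, and polynomials of degree $r$ fail at $(\frac12-\varepsilon)D$.

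The algorithmic guarantees hold for every fixed $X^\star$. The lower bounds concern low-degree polynomials, so they are evidence of hardness rather than proofs against all algorithms.

*Lifts.* The main device is a linear map $L$ from tensors to matrices. It turns every unit tensor of Tucker rank at most $r$ into a matrix of operator norm one, while keeping Gaussian noise small. This replaces optimization over low-rank tensors by a singular value decomposition.

### 1.2 Related Works

Table 1 lists the closest algorithmic results.

*Low-rank phase retrieval.* With dense Gaussian covariates, the guarantees of Lee et al. (2021) and Chen, Ding, Xia and Yuan (2025) require a starting point correlated with the signal. Without one, the spectral method of Mondelli and Montanari (2019) reaches positive correlation above $D/2$ observations. Lattice methods use $D+1$ noiseless observations (Andoni et al., 2017). Neither exploits low rank.

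*Computational lower bounds.* Damian et al. (2024) introduced the generative exponent and established the scale $D^{k/2}$ for unstructured signals. Lyu and Xia (2023) proved a low-degree bound for rank-one matrix Gaussian mixtures. At constant signal strength it gives the scale $n\asymp d^2$, which anticipates our lower bound when $p=k=2$ and $r=1$.

*Spectral hierarchies.* Our method follows the Kikuchi approach to tensor PCA (Wein et al., 2019; Hastings, 2020). Kothari and Xu (2026) removed its logarithmic loss, and Bandeira et al. (2026a) refined their bound. These works treat rank-one signals in independent noise. Our signal has a Tucker core, and our noise is dependent and heavy-tailed. Young diagrams with boundedly many rows also appear in hierarchies for Schmidt rank (Chen, Collins and Fawzi, 2025).

**Table 1.** Guarantees under Gaussian covariates.

| Work | Setting | Sample size |
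|---|---|---|
| Mondelli and Montanari (2019) | Unstructured phase retrieval | Above $D/2$, for positive correlation |
| Lee et al. (2021) | Well-conditioned low-rank matrices | $\tilde O(T_{\rm df})$, given an anchor |
| Damian et al. (2024) | Unstructured, exponent $k\ge2$ | $O(D^{k/2})$ |
| Chen, Ding, Xia and Yuan (2025) | Tensor phase retrieval | $O(T_{\rm df})$, given a warm start |
| **This work** | All phaseless links, orders and ranks | $O(N_k(\ell))$ in time $D^{O(\ell)}$ |

### 1.3 Notation and Organization

Throughout, $p\ge2$, $D\ge2$ and $r\le\underline d:=\min_jd_j$. Constants $C,c,K$, and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $(p,k)$ unless stated otherwise. We identify tensors with vectors in $\mathbb R^D$, whose standard basis is $(e_a)$.

We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor and for the operator norm of a matrix. The Frobenius and nuclear norms of a matrix are $\|\cdot\|_{\rm F}$ and $\|\cdot\|_*$. We set $\mathrm{dist}(X,X')=\min_\pm\|X\pm X'\|$, and $\omega(\mathcal K)$ is the Gaussian width of $\mathcal K$. Running times count real arithmetic operations, with eigendecomposition treated as a polynomial-time primitive.

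Section 2 collects definitions. Sections 3 and 4 give the spectral method and the lower bound, and Section 5 treats exact phase retrieval. Section 6 lists open questions. The proofs are in the appendices.

## 2 Preliminaries

### 2.1 Tucker Rank and the Rate Function

Let $\mathcal M_j$ be the mode-$j$ matricization, and let $\mathbb T_r$ be the set of tensors with $\mathrm{rank}\,\mathcal M_j(X)\le r$ for all $j$. We write $G\times_jU_j$ for the product of $G$ with $U_j$ along mode $j$, for every $j\in[p]$.

The truncated higher-order SVD $H_r$ maps into $\mathbb T_r$ and is optimal up to a factor $\sqrt p$ (Hackbusch, 2012, Chapter 10). Hence
$$\|H_r(Z)-X\|\le(1+\sqrt p)\|Z-X\|,\qquad X\in\mathbb T_r.\tag{2.1}$$

**Lemma 2.1.** *We have $N_2(\ell)\ge T_{\rm df}$ for all $\ell\ge1$. If $k\ge2$ and $1\le t\le\ell\le T_{\rm df}$, then $N_k(\ell)\lesssim N_k(t)$.*

*Proof.* For the first claim, expand (1.2) and use $\ell+r^p\ge\max\{\ell,r^2\}$. For the second, $N_2$ varies by at most a factor $2$ on $[1,r^2]$. On $[r^2,T_{\rm df}]$ it equals $t\prod_m(1+m/t)$, where $m$ runs through $r^p,rd_1,\dots,rd_p$. The largest factor, multiplied by $t$, is of order $T_{\rm df}$, and the other factors decrease. Finally, $N_k=N_2\beta^{k/2-1}$ and $\beta$ is decreasing. ∎

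### 2.2 Generative Exponent

Let $h_j$ be the orthonormal Hermite polynomials, and let $h_\alpha$ be their products for a multi-index $\alpha$. For a standard Gaussian vector $A$ and a unit vector $X$,
$$\mathbb E[h_\alpha(A)\mid\langle A,X\rangle=z]=\sqrt{|\alpha|!/\alpha!}\;X^\alpha h_{|\alpha|}(z).\tag{2.2}$$

Let $z\sim N(0,1)$ and $y=f(z)$. Put $\zeta_j(y)=\mathbb E[h_j(z)\mid y]$ and $\lambda_j=\|\zeta_j\|_{L^2}\le1$. The *generative exponent* is the least $k\ge1$ with $\lambda_k>0$. It is finite unless $y$ is independent of $z$, and it is even for phaseless links.

**Assumption 2.2.** $X^\star\in\mathbb T_r$ has unit norm, $k\ge2$ is even, and we know a function $\varphi$ with $|\varphi|\le1$ and $\lambda:=|\mathbb E[\varphi(y)h_k(z)]|>0$.

If $k$ is the generative exponent, one may take $\varphi=\mathrm{sign}(\zeta_k)$.

### 2.3 Low-Degree Polynomials

Let $\mathbb P$ be the law of (1.1) when $X^\star$ is drawn from a prior on unit tensors. Let $\mathbb Q$ have the same covariate and response marginals, with the responses independent of the covariates. Define
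$$\mathrm{Adv}_\ell=\sup_F\frac{|\mathbb E_{\mathbb P}F-\mathbb E_{\mathbb Q}F|}{\sqrt{\mathrm{Var}_{\mathbb Q}F}}.$$
The supremum is over polynomials of total degree at most $\ell$ in the covariates. Their coefficients may be arbitrary square-integrable functions of $(y_1,\dots,y_n)$. A bounded advantage is the standard low-degree criterion for hardness of detection (Kunisky et al., 2019).

### 2.4 Lifts

**Definition 2.3 (Lift).** Let $E,E'$ be Euclidean spaces, and let $L(Z)=\sum_aZ_aL_a$ for linear maps $L_a:E\to E'$. We call $L$ a *lift of $\mathbb T_r$ with variance $b$* if
$$\sum_aL_a^\top L_a\preceq I,\qquad\sum_aL_aL_a^\top\preceq bI,\tag{2.3}$$
and $\|L(X)\|=\|X\|$ for all $X\in\mathbb T_r$.

The first inequality gives $\|L(Z)\|\le\|Z\|$ for every tensor $Z$. Both inequalities persist if $(L_a)$ is replaced by $(L(v_a))$ for any orthonormal family $(v_a)$.

## 3 Spectral Initialization

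**Theorem 3.1 (Lifts of Tucker tensors).** *For every integer $\ell\ge1$, the set $\mathbb T_r$ has a lift with variance $b=2^p\beta(\ell)$ and $\dim E,\dim E'\le b^{10\ell}$. It can be computed in time $D^{O(\ell)}$.*

*Proof.* See Appendix A. ∎

The algorithm splits each covariate into $k$ independent Gaussian copies, as in the cloning of Brennan et al. (2018). It then lifts the copies in alternating directions.

**Algorithm 1 (Lifted spectral method).**

*Input:* the data, $r$, $\ell$, $k$ and $\varphi$. Let $L$ and $b$ be as in Theorem 3.1.

1. For each $i$, draw independent $\xi_i^1,\dots,\xi_i^k\sim N(0,I_D)$, with average $\bar\xi_i$. Set $g_i^u=\xi_i^u-\bar\xi_i+A_i/\sqrt k$.
2. Let $\tau=(n/N_k(\ell))^{1/(2k+2)}$. Obtain $\bar L(g)$ from $L(g)$ by setting all singular values above $\tau\sqrt b$ to zero. Put
$$B_i=\bar L(g_i^3)\otimes\bar L(g_i^4)^\top\otimes\cdots\otimes\bar L(g_i^{k-1})\otimes\bar L(g_i^k)^\top,$$
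with $B_i=1$ if $k=2$.
3. Compute a leading unit right singular vector $\psi$ of
$$\widehat M=\frac1n\sum_{i=1}^n\varphi(y_i)\,L(g_i^1)\otimes L(g_i^2)^\top\otimes B_i.$$

*Output:* a leading unit eigenvector $\widehat X$ of the $D\times D$ matrix with entries $\rho_{ac}=\langle(L_a\otimes I)\psi,(L_c\otimes I)\psi\rangle$.

**Theorem 3.2 (Performance of Algorithm 1).** *Suppose Assumption 2.2 holds and $n\ge N_k(\ell)$. Algorithm 1 runs in time $nD^{O(\ell)}$, and*
$$\mathbb E\,\mathrm{dist}^2(\widehat X,X^\star)\le\frac C\lambda\Big(\frac{N_k(\ell)}n\Big)^{1/(2k+2)}.$$
*If $k=2$, then with probability at least $1-C/N_2(\ell)$,*
$$\mathrm{dist}^2(\widehat X,X^\star)\le\frac C\lambda\sqrt{\frac{N_2(\ell)}n}.$$

*Proof.* See Appendix B. ∎

**Remark 3.3 (Technical contributions).** A natural choice of $E$ is the span of $X^{\otimes\ell}$ over $X\in\mathbb T_r$. For $r\ge2$, its variance is at least $D/\ell$, because a rank-one tensor can be perturbed in any coordinate without leaving $\mathbb T_r$. We therefore attach to $X^{\otimes\ell}$ about $\ell/r$ copies of the volume form of each mode subspace of $X$. This reduces the variance to order $\beta(\ell)$.

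Standard matrix concentration would then cost a factor $\log\dim E$, for which our bound is of order $\ell\log b$. That extra logarithm would destroy Corollary 5.2. Lemma B.2 replaces the factor by $\log\dim E/\log(1+b)\lesssim\ell$.

**Remark 3.4 (Unstructured signals).** Take $p=2$ and $d_2=r=1$. For $\ell\le D$, Theorem 3.2 then learns an ordinary single-index model of even exponent $k$ from $O(D^{k/2}/\ell^{k/2-1})$ observations. For $k\ge4$, this extends the $O(D^{k/2})$ guarantee of Damian et al. (2024) to a full trade-off.

## 4 Computational Lower Bound

**Theorem 4.1 (Low-degree lower bound).** *Let $k\ge2$. There is a prior on the unit tensors in $\mathbb T_r$ with the following property. For every link with $\lambda_1=\cdots=\lambda_{k-1}=0$ and every $\delta\in(0,c)$,*
$$\ell\le\delta T_{\rm df}\quad\text{and}\quad n\le\delta^{k/2}N_k(\ell)\qquad\Longrightarrow\qquad\mathrm{Adv}_\ell^2\le C\delta.$$

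*Proof.* See Appendix C. ∎

**Remark 4.2 (Optimality).** An accurate estimator yields a test: average $\varphi(y)h_k(\langle A,\widehat X\rangle)$ over a few held-out observations. The low-degree heuristic identifies degree $\ell$ with time $e^\ell$, up to logarithmic factors in the exponent. In this sense, Theorems 3.2 and 4.1 match up to a constant factor in $n$. The heuristic does have exceptions in other problems (Jia and Vijayaraghavan, 2026).

## 5 End-to-End Algorithms for Phase Retrieval

In this section, $y_i=|\langle A_i,X^\star\rangle|$. We use the gradient map of Chen, Ding, Xia and Yuan (2025),
$$\mathcal H(U)=\frac1n\sum_{i=1}^n\big(|\langle A_i,U\rangle|-y_i\big)\,\mathrm{sign}(\langle A_i,U\rangle)\,A_i.\tag{5.1}$$

### 5.1 Exact Recovery at Every Level

Riemannian gradient descent needs a starting error below the smallest singular value of $X^\star$. We remove this requirement by using a lift in place of the tangent space.

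Apply Theorem 3.1 with dimensions $2d_j$, rank $2r$ and level $4\ell$, and restrict to the original coordinates. This gives a lift $L^+$ of $\mathbb T_{2r}$ with variance $O(\beta(\ell))$. For a tensor $Z$, let $\psi',\psi$ be leading unit left and right singular vectors of $L^+(Z)$, and define
$$\mathcal D(Z)=\|L^+(Z)\|\sum_a\langle\psi',L^+_a\psi\rangle\,e_a.$$

**Algorithm 2 (Lifted gradient descent).** Split the data into three equal parts.

1. Let $\hat s^2$ be the average of $y_i^2$ over the first part.
2. Run Algorithm 1 on the second part with $k=2$ and $\varphi(y)=\mathbf 1\{y>\hat s\}$. Set $X_0=H_r(\hat s\widehat X)$.
3. With $\mathcal H$ computed from the third part, iterate $X_{t+1}=H_r\big(X_t-\mathcal D(\mathcal H(X_t))\big)$.

**Theorem 5.1 (Tensor phase retrieval).** *Fix any nonzero $X^\star\in\mathbb T_r$ and $\ell\ge1$. If $n\ge CN_2(\ell)$, then with probability at least $1-C/T_{\rm df}$,*
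$$\mathrm{dist}(X_t,X^\star)\le2^{-t}\|X^\star\|\qquad\text{for all }t\ge0.$$
*The initialization and each iteration take time $nD^{O(\ell)}$.*

*Proof.* See Appendix D.1. ∎

**Corollary 5.2 (Any fraction of the ambient dimension).** *Let $\varepsilon\in(0,1)$ and $m=\lceil C\varepsilon^{-1/(p-1)}\rceil$, and suppose $\underline d\ge mr$. Then Theorem 5.1 holds for $n\ge\varepsilon D$ with $\ell=mr^2$. For fixed $r$ and $\varepsilon$, the running time is polynomial.*

*Proof.* We have $N_2(mr^2)=(mr^2+r^p)\prod_j(1+\frac{d_j}{mr})\le2^{p+1}m^{1-p}D$. ∎

### 5.2 A Sharp Threshold at Large Rank

**Theorem 5.3 (Threshold at $D/2$).** *Fix $p$ and $\varepsilon\in(0,\frac12)$. Let $\|X^\star\|=1$, $r\to\infty$ and $r/\underline d\to0$.*

*(a) If $n\le(\frac12-\varepsilon)D$, then some prior on $\mathbb T_r$ gives $\limsup\mathrm{Adv}_r^2\le1/\varepsilon$.*

*(b) If $n\ge(\frac12+\varepsilon)D$, an algorithm with polynomial-time initialization and iterations achieves $\mathrm{dist}(X_t,X^\star)\le2^{-t}$ for all $t$, with probability $1-o(1)$, for every fixed $X^\star\in\mathbb T_r$.*

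*Proof.* See Appendix D.2. Part (b) starts from the estimator of Mondelli and Montanari (2019). ∎

## 6 Concluding Remarks

We have given a provable initialization for low-rank matrix and tensor phase retrieval. It belongs to a family of estimators that attains the low-degree sample size for every phaseless link, from polynomial to exponential time.

Three questions remain. First, Theorem 4.1 also covers odd $k\ge3$, but our algorithm does not, since it pairs each lifted factor with a transposed one. Second, for general links, Theorem 3.2 gives any fixed accuracy but not the optimal error rate. Third, we do not know a reduction that derives the lower bound from a standard hardness assumption.

## Appendix A. Construction of the Lift (Theorem 3.1)

Write $\mathrm{Tr}$ for the partial trace over the last tensor factor. We construct orthogonal projectors $\Pi'$ and $\Pi\preceq\Pi'\otimes I$ on consecutive tensor powers of $\mathbb R^D$. Their ranges are $E'$ and $E$, and $L(Z)$ contracts the last factor against $Z$. Then
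$$\sum_aL_a^\top L_a=I,\qquad\sum_aL_aL_a^\top=\mathrm{Tr}\,\Pi.$$
Moreover, $\|L(X)\|=\|X\|$ whenever $E$ contains a nonzero vector $\psi'\otimes X$.

Let $R_m$ symmetrize the last $m$ factors, and let $\sigma$ swap the last two. Decomposing the symmetric group into cosets gives, for $m\ge2$,
$$R_m=(R_{m-1}\otimes I)\Big(\frac1mI+\frac{m-1}m\sigma\Big)(R_{m-1}\otimes I).\tag{A.1}$$
A transposition involving the last factor has partial trace $I$.

*The case $\ell<r^2$.* Take $\Pi=R_\ell$ on $(\mathbb R^D)^{\otimes\ell}$ and $\Pi'=R_{\ell-1}$. By (A.1), $\|\mathrm{Tr}\,\Pi\|\le1+D/\ell\le\beta(\ell)$. The space $E$ contains every $X^{\otimes\ell}$, and both dimensions are at most $\binom{D+\ell}{\ell}\le b^\ell$.

From now on, let $\ell\ge r^2$. Put $s=\lceil\ell/r\rceil$ and $m_0=rs\in[\ell,2\ell]$.

*One mode.* Fix a mode of dimension $d$, and use the notation of Lemma E.1. Let $\mathsf t_0$ be the tableau with $r$ rows and $s$ columns, filled column by column. For $0\le m\le m_0$, put $N=m_0+m$. Let $P_m$ project $(\mathbb R^d)^{\otimes N}$ onto the sum of the $V_{\mathsf t}$ over tableaux $\mathsf t$ that extend $\mathsf t_0$ and have $r$ rows.

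Then $P_m\preceq P_{m-1}\otimes I$. Also, $P_m$ is the product of $P_0\otimes I$ and the projector onto shapes with at most $r$ rows. Hence it commutes with permutations of the last $m$ factors.

Let $U\subset\mathbb R^d$ be an $r$-dimensional subspace, and let $\omega_U\in U^{\otimes r}$ be its volume form. The tensor $\omega_U^{\otimes c}$ spans the $GL(U)$-module $\det^c$, so it lies in the component of shape $r\times c$. Applying this for every $c\le s$ shows that $\omega_U^{\otimes s}\in V_{\mathsf t_0}$. Only shapes with at most $r$ rows occur in $U^{\otimes N}$. Therefore
$$\omega_U^{\otimes s}\otimes U^{\otimes m}\subset\mathrm{range}(P_m).\tag{A.2}$$

*Bounding $\mathrm{Tr}\,P_m$.* Let $m\ge1$ and $Q=P_{m-1}\otimes I-P_m$. On the range of $P_m$, box $N$ lies in one of the first $r$ rows and beyond column $s$. So $J_N+r\succeq s+1$ there. On the range of $Q$, box $N$ starts row $r+1$, so $J_NQ=-rQ$. It follows that
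$$(s+1)P_m\preceq(J_N+r)(P_{m-1}\otimes I).$$
Since $\mathrm{Tr}\,J_N=(N-1)I$, we obtain
$$\|\mathrm{Tr}\,P_m\|\le\frac{N-1+rd}{s+1}\le r\Big(2+\frac ds\Big).\tag{A.3}$$

*Bounding $\mathrm{Tr}(\sigma P_m)$.* Let $m\ge2$. Multiply the relation $\sigma J_N=J_{N-1}\sigma+I$ on the right by $Q$. This gives $(J_{N-1}+r)\sigma Q=-Q$, and hence
$$(J_{N-1}+r)\,\mathrm{Tr}(\sigma Q)=-\mathrm{Tr}\,Q.$$
The operator $J_{N-1}+r$ commutes with $P_{m-1}$ and is at least $s+1$ on its range. As $\|\mathrm{Tr}\,Q\|\le d$, we get $\|P_{m-1}\mathrm{Tr}(\sigma Q)\|\le d/s$.

Because $\sigma$ commutes with $P_m$, we have $\sigma P_m=(P_{m-1}\otimes I)\sigma P_m$. Substituting $P_m=P_{m-1}\otimes I-Q$ on the right yields
$$\|\mathrm{Tr}(\sigma P_m)\|=\|P_{m-1}-P_{m-1}\mathrm{Tr}(\sigma Q)\|\le1+d/s.\tag{A.4}$$

*All modes.* Identify $(\mathbb R^D)^{\otimes N}$ with $\bigotimes_j(\mathbb R^{d_j})^{\otimes N}$, and set $\Pi_m=R_m\bigotimes_jP_m^{(j)}$. This is a product of commuting projectors, and $\Pi_m\preceq\Pi_{m-1}\otimes I$. The swap and the partial trace both factor over the modes. By (A.1), (A.3) and (A.4), for $1\le m\le m_0$,
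$$\|\mathrm{Tr}\,\Pi_m\|\le\frac{r^p}m\prod_j\Big(2+\frac{d_j}s\Big)+\prod_j\Big(1+\frac{d_j}s\Big)\le b_m:=2^p\Big(1+\frac{r^p}m\Big)\prod_j\Big(1+\frac{d_j}s\Big).$$

Take $\Pi=\Pi_{m_0}$ and $\Pi'=\Pi_{m_0-1}$, and note that $b_{m_0}\le b$. Every $X\in\mathbb T_r$ lies in some $U_1\otimes\cdots\otimes U_p$ with $\dim U_j=r$. By (A.2), $E$ contains $\big(\bigotimes_j\omega_{U_j}^{\otimes s}\big)\otimes X^{\otimes m_0}$. So $L$ is a lift with variance $b$.

*Dimension and cost.* Each row of a semistandard tableau is a multiset, so $\mathrm{rank}\,P_0\le\binom{d+s}s^r\le(e(1+d/s))^{m_0}$. Taking traces gives $\mathrm{rank}\,\Pi_m\le b_m\,\mathrm{rank}\,\Pi_{m-1}$. Also,
$$\prod_{m=1}^{m_0}\Big(1+\frac{r^p}m\Big)=\binom{r^p+m_0}{m_0}\le\big(e(1+r^p/m_0)\big)^{m_0}.$$
Thus both dimensions are at most $(e^{p+1}b^2)^{m_0}\le b^{5m_0}\le b^{10\ell}$.

The $P_m$ are joint spectral projectors of the explicit matrices $J_i$, and $R_m$ is given by (A.1). All matrices have size at most $D^{4\ell}$, so the cost is $D^{O(\ell)}$. ∎

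## Appendix B. Proof of Spectral Initialization (Theorem 3.2)

### B.1 Gaussian Series without the Logarithmic Loss

Let $L_1,\dots,L_{D'}:E\to E'$ be any maps satisfying (2.3) with $b\ge1$. Let $t\ge1$ be an integer with $\dim E,\dim E'\le e^t$, and put
$$\Lambda=\frac{tb}{\log(1+b)}\ge t.$$

**Lemma B.1.** *Let $j\le2t$. On $E\otimes(\mathbb R^{D'})^{\otimes j}$, define $\Gamma_u=\sum_{a,c}L_a^\top L_c\otimes(e_ae_c^\top)^{(u)}$, where the superscript indicates the factor acted on. Then $\|\sum_{u=1}^j\Gamma_u\|\le e^3\Lambda$.*

*Proof.* We transpose on $E$ and then factor into row and column operators, in the manner of Buchholz (2001). Fix a word $u_1,\dots,u_t$ with $\nu$ distinct letters, and unit vectors $h,h'\in E$. The $(h,h')$ block of $\Gamma_{u_1}\cdots\Gamma_{u_t}$ is
$$\sum_{a_1,c_1,\dots,a_t,c_t}\langle h',L_{c_t}^\top L_{a_t}\cdots L_{c_1}^\top L_{a_1}h\rangle\prod_{v=1}^t(e_{a_v}e_{c_v}^\top)^{(u_v)}.$$
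The product forces $c_v=a_{v'}$ when $v<v'$ are consecutive occurrences of a letter. For each letter, the first $a$-index is the output index and the last $c$-index is the input index.

The block is therefore the following composition. Tensor the input with $h$, perform the two steps below for $v=1,\dots,t$, and contract with $h'$.

1. If $v$ is the first occurrence of its letter, apply $\sum_aL_a\otimes e_a$, creating output factor $u_v$. Otherwise apply $\sum_aL_a\otimes e_a^\top$, absorbing the auxiliary factor from the previous occurrence.
2. If $v$ is the last occurrence, apply $\sum_cL_c^\top\otimes e_c^\top$, absorbing input factor $u_v$. Otherwise apply $\sum_cL_c^\top\otimes e_c$, creating an auxiliary factor.

By (2.3), the first option in each step has norm at most $1$, and the second at most $\sqrt b$. So each block has norm at most $b^{t-\nu}$, and $\|\Gamma_{u_1}\cdots\Gamma_{u_t}\|\le e^tb^{t-\nu}$.

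At most $S(t,\nu)j^\nu$ words have $\nu$ distinct letters, where $S(t,\nu)$ is the Stirling number of the second kind. The sum $\sum_\nu S(t,\nu)x^\nu$ is the $t$-th moment of a Poisson variable of mean $x$. It is thus at most $t!\,\theta^{-t}\exp(x(e^\theta-1))$ for every $\theta>0$. Taking $x=j/b$ and $\theta=\log(1+b)$ gives
$$\Big\|\sum_u\Gamma_u\Big\|^t\le e^tb^t\,t!\,\theta^{-t}e^j\le(e^3\Lambda)^t.\qquad∎$$

The next proof represents Gaussians by creation and annihilation operators. Basu et al. (2026) and Bandeira et al. (2026b) also use this representation for matrix concentration.

**Lemma B.2.** *Let $W_i=\sum_a\xi_{ia}L_a$ and $W_i'=\sum_a\xi'_{ia}L_a$, with independent $N(0,1)$ coefficients. Let $B_1,\dots,B_n$ be fixed matrices with at most $e^t$ rows and columns. Suppose $\|B_i\|\le\kappa$, and that $\sum_iB_iB_i^\top$ and $\sum_iB_i^\top B_i$ have norm at most $V$. Then*
$$\Big(\mathbb E\Big\|\sum_iW_i\otimes B_i\Big\|^{2t}\Big)^{\frac1{2t}}\lesssim\sqrt{\Lambda V},\qquad\Big(\mathbb E\Big\|\sum_iW_i\otimes W_i'^\top\otimes B_i\Big\|^{2t}\Big)^{\frac1{2t}}\lesssim\sqrt{\Lambda V}+\Lambda\kappa.$$

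*Proof.* Let $\mathcal P$ be the space of polynomials in $\xi$ of degree at most $2t$, with the Gaussian inner product. Define $\mathcal P'$ likewise for $\xi'$. Let $M$ be either sum, and let $\tilde M$ be multiplication by $M$, compressed to vectors with entries in $\mathcal P\otimes\mathcal P'$. Applying $(M^\top M)^t$ to a constant vector never leaves this space. Hence
$$\mathbb E\|M\|^{2t}\le\mathbb E\,\mathrm{tr}(M^\top M)^t\le e^{3t}\|\tilde M\|^{2t}.$$

By Gaussian integration by parts, multiplication by $\xi_{ia}$ compresses to $\partial_{ia}+\partial_{ia}^*$. So $W_i$ becomes $Y_i+Z_i^*$, where
$$Y_i=\sum_aL_a\otimes\partial_{ia},\qquad Z_i=\sum_aL_a^\top\otimes\partial_{ia}.$$
Similarly, $W_i'^\top$ becomes $Y_i'^*+Z_i'$. Put $\mathcal N_i=\sum_a\partial_{ia}^*\partial_{ia}$. The sum $\sum_i\mathcal N_i$ multiplies each Hermite polynomial by its degree, so it is at most $2t$. We claim that
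$$\sum_iY_i^*Y_i\preceq e^3\Lambda,\qquad Z_i^*Z_i\preceq\mathcal N_i,\qquad Z_iZ_i^*\preceq I+\mathcal N_i.\tag{B.1}$$

For the first bound, identify the $j$-th Hermite chaos with the symmetric tensors in $(\mathbb R^n\otimes\mathbb R^{D'})^{\otimes j}$ (Janson, 1997). There $\sum_i\partial_{ia}^*\partial_{ic}$ acts as $\sum_u(I_n\otimes e_ae_c^\top)^{(u)}$. Thus $\sum_iY_i^*Y_i$ is a restriction of $\sum_u\Gamma_u\otimes I$, and Lemma B.1 applies.

The second bound follows from $\|\sum_aL_a^\top F_a\|^2\le\sum_a\|F_a\|^2$. For the third, compression can only reduce $\|Z_i^*F\|$. We may therefore use the relation $\partial_{ia}\partial_{ic}^*=\delta_{ac}+\partial_{ic}^*\partial_{ia}$ on all polynomials. By Cauchy–Schwarz and (2.3),
$$\|Z_i^*F\|^2\le\sum_a\|L_aF\|^2+\sum_{a,c}\langle L_a\partial_{ic}F,L_c\partial_{ia}F\rangle\le\|F\|^2+\sum_c\|\partial_{ic}F\|^2.$$

Now combine (B.1) with the inequality $\|\sum_iF_i\otimes G_i\|^2\le\|\sum_iF_i^*F_i\|\,\|\sum_iG_iG_i^*\|$. Taking $F_i=Y_i$, $Y_i$ and $Z_i'$ in turn gives
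$$\Big\|\sum_iY_i\otimes Y_i'^*\otimes B_i\Big\|\lesssim\Lambda\kappa,\qquad\Big\|\sum_iY_i\otimes Z_i'\otimes B_i\Big\|\lesssim\sqrt{\Lambda(V+t\kappa^2)},$$
$$\Big\|\sum_iZ_i^*\otimes Z_i'\otimes B_i\Big\|\le2t\kappa.$$
The adjoint of the fourth term, $\sum_iZ_i^*\otimes Y_i'^*\otimes B_i$, has the form of the second. This proves the bilinear bound. Likewise, $\|\sum_iY_i\otimes B_i\|\lesssim\sqrt{\Lambda V}$ and $\|\sum_iZ_i\otimes B_i^\top\|\le\sqrt{2tV}$, which proves the linear bound. ∎

### B.2 Proof of Theorem 3.2

The running time follows from Theorem 3.1. Write $N=N_k(\ell)\asymp\ell b^{k/2}$ and take $t=\lceil10k\ell\log b\rceil$, so that $\Lambda\lesssim\ell b$.

A covariance computation shows that $g_i^1,\dots,g_i^k$ are independent $N(0,I_D)$ vectors with sum $\sqrt kA_i$. Put $z_i^u=\langle g_i^u,X^\star\rangle$ and $S=L(X^\star)$, so that $\|S\|=1$. By (2.2),
$$\mu:=\mathbb E[\varphi(y_i)z_i^1\cdots z_i^k]\quad\text{satisfies}\quad|\mu|=\sqrt{k!}\,k^{-k/2}\lambda.$$
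We compare $\widehat M$ with $M=\mu\,(S\otimes S^\top)^{\otimes k/2}$.

*Bounding the bias.* For $k=2$ we have $\mathbb E\widehat M=M$. For $k\ge4$ we must account for the spectral truncation, a device also used by Minsker (2018).

Condition on $\langle g,X^\star\rangle=z$. Then $L(g)=zS+\sum_a\xi_aL_a'$, where $L_a'=L(v_a)$ for an orthonormal basis $(v_a)$ of $(X^\star)^\perp$. Expand $\mathbb E[(L(g)^\top L(g))^2\mid z]$ by Wick's formula. By (2.3) and Cauchy–Schwarz, each of the six terms with one Gaussian pair has norm at most $bz^2$. The two noncrossing terms with two pairs have norms at most $1$ and $b$. The crossing term satisfies
$$\Big\|\sum_{a,c}L_a'^\top L_c'L_a'^\top L_c'\Big\|\le\Big\|\sum_{a,c}L_a'^\top L_c'L_c'^\top L_a'\Big\|\le b.$$
The total is at most $b(z^2+3)^2$.

Since $(L-\bar L)^\top(L-\bar L)\preceq(L^\top L)^2/(\tau^2b)$, Jensen's inequality gives
$$\|\mathbb E[\bar L(g)\mid z]-zS\|\le(z^2+3)/\tau.$$
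The copies $g_i^u$ are independent given $y_i$ and all the $z_i^u$. Expanding the tensor product and using $\tau\ge1$ gives $\|\mathbb E\widehat M-M\|\lesssim1/\tau$.

*Bounding the fluctuation.* Write $L(g_i^1)=z_i^1S+W_i$ and $L(g_i^2)=z_i^2S+W_i'$. The matrices $W_i,W_i'$ are independent of each other and of $(y_i,z_i^1,z_i^2,B_i)$. We have $\widehat M=\Xi_1+\Xi_2+\Xi_3$, where
$$\Xi_1=\frac1n\sum_i\varphi(y_i)z_i^1z_i^2\,S\otimes S^\top\otimes B_i,$$
$$\Xi_2=\frac1n\sum_i\varphi(y_i)\big(z_i^2W_i\otimes S^\top+z_i^1S\otimes W_i'^\top\big)\otimes B_i,\qquad\Xi_3=\frac1n\sum_i\varphi(y_i)\,W_i\otimes W_i'^\top\otimes B_i.$$
Put $w_i=(1+|z_i^1|)^2(1+|z_i^2|)^2$ and $\kappa=(\tau^2b)^{(k-2)/2}\ge\|B_i\|$. Define
$$V=\max\Big\{\Big\|\sum_iw_iB_iB_i^\top\Big\|,\Big\|\sum_iw_iB_i^\top B_i\Big\|\Big\}.$$
Apply symmetrization and Lemma E.2(a) to $\Xi_1$. Apply Lemma B.2 conditionally to $\Xi_2$ and $\Xi_3$, absorbing the scalar coefficients into $B_i$. This gives
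$$\mathbb E\|\widehat M-\mathbb E\widehat M\|\lesssim\big(\sqrt{\Lambda\,\mathbb EV}+\Lambda\kappa\big)/n.\tag{B.2}$$

*Bounding $\mathbb EV$.* The matrix $B_i$ is independent of $w_i$. By (2.3), both $\mathbb EB_iB_i^\top$ and $\mathbb EB_i^\top B_i$ have norm at most $b^{k/2-1}$.

By Lemma E.2(b), the terms with $w_i\le\sqrt b$ contribute $O(nb^{k/2-1}+t\sqrt b\,\kappa^2)$. The other terms contribute at most $n\kappa^2b^{-k}\,\mathbb Ew_1^{2k+1}\lesssim n\tau^{2k}$. Since $t\lesssim\ell\sqrt b$ and $\ell b^{k/2}\lesssim n$, we get $\mathbb EV\lesssim\tau^{2k}nb^{k/2-1}$. Together with (B.2), the bias bound and the choice of $\tau$, this yields
$$\mathbb E\|\widehat M-M\|\lesssim\tau^{-1}+\tau^k\sqrt{N/n}=2/\tau.\tag{B.3}$$

*The case $k=2$.* By Chebyshev's inequality, $V\le Cn$ and $\|\Xi_1-M\|\le\sqrt{N/n}$ with probability at least $1-C/N$. Lemma B.2 and Markov's inequality then give $\|\Xi_2+\Xi_3\|\lesssim\sqrt{N/n}$, except with probability $3e^{-2t}\le3/N$. So $\|\widehat M-M\|\lesssim\sqrt{N/n}$ with probability at least $1-C/N$.

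*Rounding.* Let $\epsilon=\|\widehat M-M\|/|\mu|$. We show that $\mathrm{dist}^2(\widehat X,X^\star)\le16\epsilon$, and may assume $\epsilon\le1/2$. Since $\|M\|=|\mu|$, we have $\|M\psi\|\ge(1-2\epsilon)|\mu|$. Therefore
$$\langle X^\star,\rho X^\star\rangle=\|(S\otimes I)\psi\|^2\ge\|M\psi\|^2/\mu^2\ge1-4\epsilon.$$
The matrix $\rho$ is positive semidefinite with trace at most one, so $\rho\preceq\frac12(I+\widehat X\widehat X^\top)$. Hence $\langle\widehat X,X^\star\rangle^2\ge1-8\epsilon$, which gives the claim. Both statements of the theorem follow. ∎

## Appendix C. Proof of the Lower Bound (Theorem 4.1)

Let $q=\langle X,X'\rangle$ be the overlap of two independent draws from the prior. The first lemma is the standard Hermite calculation, as in Damian et al. (2024).

**Lemma C.1.** *Let $c_t$ be the coefficient of $\theta^t$ in $(1+\sum_{j\ge1}\lambda_j^2\theta^j)^n$. Then $\mathrm{Adv}_\ell^2\le\sum_{t=1}^\ell c_t\,\mathbb Eq^t$.*

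*Proof.* Write $F=\sum_{|\alpha|\le\ell}F_\alpha(y)\prod_ih_{\alpha_i}(A_i)$, where $\alpha=(\alpha_1,\dots,\alpha_n)$. Then $\mathrm{Var}_{\mathbb Q}F\ge\sum_{\alpha\ne0}\mathbb EF_\alpha^2$. The law of the responses does not depend on $X$. So (2.2) gives $\mathbb E_{\mathbb P}F-\mathbb E_{\mathbb Q}F=\sum_{\alpha\ne0}\mathbb E[F_\alpha m_\alpha]$, where
$$m_\alpha(y)=\mathbb E_X\prod_i\sqrt{|\alpha_i|!/\alpha_i!}\;X^{\alpha_i}\zeta_{|\alpha_i|}(y_i).$$
The multinomial theorem gives $\sum_{|\alpha|=t}\mathbb Em_\alpha^2=c_t\,\mathbb Eq^t$. Apply Cauchy–Schwarz. ∎

### C.1 The Prior

We use a Gaussian core, conditioned to be spread out in all orthonormal bases.

Call $v:[r]^p\to[0,\infty)$ *monotone* if it is nonincreasing in each coordinate. With $\odot$ denoting the entrywise product, define for any $v\ge0$
$$\Phi(v)=\max_j\sup_{\|Y\|\le1}\|\mathcal M_j(\sqrt v\odot Y)\|_*^2.$$
The function $\Phi$ is homogeneous of degree one and increasing in $v$. Since $\sqrt{v+v'}\le\sqrt v+\sqrt{v'}$, its square root is subadditive. Hölder's inequality for Schatten norms, with exponents $(4,2,4)$, gives
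$$\Phi(u_1\otimes\cdots\otimes u_p)\le\prod_j\|u_j\|\qquad\text{for nonnegative vectors }u_j.\tag{C.1}$$

**Lemma C.2.** *Let $G$ be an $r\times\cdots\times r$ standard Gaussian tensor. For a large constant $K$, the following event $\mathcal E$ has probability at least $1/2$: we have $\|G\|^2\ge r^p/K$, and*
$$\sum_\alpha v_\alpha(G\times_jO_j)_\alpha^2\le K\big(\|v\|_1+r\Phi(v)\big)\tag{C.2}$$
*for all monotone $v$ and all orthogonal matrices $O_1,\dots,O_p$.*

*Proof.* Let $\mathcal Z$ consist of the tensors $\sqrt v\odot Y$ with $\|Y\|\le1$, $v$ monotone and $\|v\|_1+r\Phi(v)\le1$. The condition on $\|G\|$ holds with probability at least $3/4$ for large $K$. By homogeneity and Markov's inequality, it remains to show that
$$\mathbb E\sup_{Z\in\mathcal Z,\,O_j}\langle G,Z\times_jO_j\rangle\lesssim1.$$

Put $\Sigma_j(Z)=(\mathcal M_j(Z)\mathcal M_j(Z)^\top)^{1/2}$. Telescoping over the modes gives
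$$\|Z\times_jO_j-Z'\times_jO_j'\|\le\|Z-Z'\|+\sum_j\|(O_j-O_j')\Sigma_j(Z)\|_{\rm F}.$$
The inequality of Araki and Yamagami (1981) gives $\|\Sigma_j(Z)-\Sigma_j(Z')\|_{\rm F}\le\sqrt2\|Z-Z'\|$. So the right side is at most a constant times
$$\|Z-Z'\|+\sum_j\|O_j\Sigma_j(Z)-O_j'\Sigma_j(Z')\|_{\rm F}.$$
Let $G_1,\dots,G_p$ be independent $r\times r$ standard Gaussian matrices. By the Sudakov–Fernique inequality, the expected supremum is at most a constant times
$$\mathbb E\sup_{Z\in\mathcal Z}\langle G,Z\rangle+\sum_j\mathbb E\sup_{Z,O_j}\langle G_j,O_j\Sigma_j(Z)\rangle.$$
Since $\|\Sigma_j(Z)\|_*\le r^{-1/2}$ and $\mathbb E\|G_j\|\le2\sqrt r$, the sum over $j$ is at most $2p$.

A monotone $v$ is a nonnegative combination of indicators of down-sets $I\subset[r]^p$. Hence
$$\sup_{Z\in\mathcal Z}\langle G,Z\rangle^2\le\max_I\frac1{|I|}\sum_{\alpha\in I}G_\alpha^2.$$
A down-set is connected in the grid and contains the corner, so there are at most $(2p)^{2u}$ of size $u$. The maximum therefore exceeds $x$ with probability at most $\sum_{u\ge1}(4\sqrt2\,p^2e^{-x/4})^u$. Its expectation is $O(1)$. ∎

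Our prior is the law of $X=(G/\|G\|)\times_jU_j$. Here $G$ is conditioned on $\mathcal E$, and the $U_j$ are independent uniform $d_j\times r$ matrices with orthonormal columns. The conditioned law of $G$ is invariant under orthogonal maps in each mode.

### C.2 Moments of the Overlap

**Lemma C.3.** *Under this prior, $\|q\|_{L^t}\lesssim\beta(t)^{-1/2}$ for all $t\ge1$.*

*Proof.* Each $Q_j=U_j'^\top U_j$ is distributed as an $r\times r$ corner of a Haar orthogonal matrix. Let $s_j\in\mathbb R^r$ list its singular values in decreasing order, and put $w=s_1\otimes\cdots\otimes s_p$. By invariance and the lower bound on $\|G\|$,
$$\|q\|_{L^t}\le Kr^{-p}\|\Xi_4\|_{L^t},\qquad\Xi_4=\sum_\alpha w_\alpha G_\alpha G'_\alpha.$$

Put $a_j^2=\min\{r,\max\{t,r^2\}/d_j\}$, so that $a_j\ge r/\sqrt{d_j}$. Let $\theta_j=4\,\mathbb E\|Q_j\|$, and obtain $s_j^+$ from $s_j$ by keeping only the entries above $\theta_j$. Lemma E.4 and the bound $\|s_j\|\le\sqrt r$ give
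$$\big\|\|s_j\|\big\|_{L^t}\lesssim a_j,\qquad\theta_j\lesssim\frac{a_j}{\sqrt r},\qquad\big\|\|s_j^+\|\big\|_{L^t}\lesssim\sqrt{\frac t{d_j}}\le\frac{\sqrt t\,a_j}r.\tag{C.3}$$
For the last estimate, use $\|s_j^+\|\le2\|(s_j-\theta_j/2)_+\|$. The norm on the right is 1-Lipschitz in $s_j$ and vanishes with probability at least $1/2$.

For every monotone $v$, Cauchy–Schwarz and (C.2) give
$$\Big|\sum_\alpha v_\alpha G_\alpha G_\alpha'\Big|\le K\big(\|v\|_1+r\Phi(v)\big).\tag{C.4}$$

*The case $t>r^p$.* Take $v=w$. By (C.1), $|\Xi_4|\lesssim(r^{p/2}+r)\prod_j\|s_j\|$. The modes are independent and $p\ge2$, so $\|\Xi_4\|_{L^t}\lesssim r^{p/2}\prod_ja_j$.

*The case $t\le r^p$.* We split into light and heavy terms, following Friedman, Kahn and Szemerédi (1989). Let
$$\gamma=\|w\|/\sqrt t+\prod_j\theta_j,\qquad v_\alpha=w_\alpha\mathbf 1\{w_\alpha>\gamma\}.$$
Then $v$ is monotone, and $\|v\|_1\le\|w\|^2/\gamma\le\sqrt t\|w\|$. If $v_\alpha>0$, then $s_j(\alpha_j)>\theta_j$ for some $j$. Thus $v\le\sum_js_1\otimes\cdots\otimes s_j^+\otimes\cdots\otimes s_p$, and (C.1) gives
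$$\Phi(v)\le p\sum_j\|s_j^+\|\prod_{i\ne j}\|s_i\|.$$

For unconditioned Gaussian cores and fixed $w$, Bernstein's inequality bounds the $L^t$ norm of $\sum_\alpha(w-v)_\alpha G_\alpha G'_\alpha$ by $C(\sqrt t\|w\|+t\gamma)$. Conditioning both cores on $\mathcal E$ multiplies the $t$-th moment by at most $4$. Adding (C.4), the $L^t$ norm of $\Xi_4$ given $w$ is at most a constant times
$$\sqrt t\prod_j\|s_j\|+t\prod_j\theta_j+r\sum_j\|s_j^+\|\prod_{i\ne j}\|s_i\|.$$
By independence, (C.3) and $t\le r^p$, we get $\|\Xi_4\|_{L^t}\lesssim\sqrt t\prod_ja_j$.

In both cases,
$$\|q\|_{L^t}^2\lesssim\min\{1,t/r^p\}\prod_j(a_j^2/r)\asymp\beta(t)^{-1}.\qquad∎$$

### C.3 Proof of Theorem 4.1

Fix $2\le t\le\ell$. By Lemma 2.1, $\beta(t)\ge T_{\rm df}/t\ge1/\delta$. Hence $\theta:=(4\delta\beta(t))^{-1/2}\le1/2$. The same lemma gives
$$n\theta^k\le N_k(\ell)\beta(t)^{-k/2}=t\,N_k(\ell)/N_k(t)\lesssim t.$$
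Since $\lambda_j\le1$, and $\lambda_j=0$ for $1\le j<k$, we have
$$c_t\le\theta^{-t}\exp(2n\theta^k)\le(C\delta\beta(t))^{t/2}.$$
Also $c_1=0$. Lemmas C.1 and C.3 now give $\mathrm{Adv}_\ell^2\le\sum_{t\ge2}(C\delta)^{t/2}\lesssim\delta$. ∎

## Appendix D. Proofs for Phase Retrieval (Theorems 5.1, 5.3)

We need the restricted approximate invertibility condition of Chen, Ding, Xia and Yuan (2025, Appendix B.3), with an arbitrary constant in place of $1/20$. We follow their decomposition.

**Lemma D.1.** *Let $\eta\in(0,1)$, let $\mathcal K$ be a symmetric subset of the unit ball, and fix $X^\star$ of unit norm. There are $C,c>0$, depending only on $\eta$, such that the following holds with probability at least $1-Ce^{-cn}$ when $n\ge C\omega^2(\mathcal K)$. For every $\Delta$ with $0<\|\Delta\|\le c$ and $\Delta/\|\Delta\|\in\mathcal K$,*
$$\sup_{w\in\mathcal K}\langle w,\mathcal H(X^\star+\Delta)-\Delta\rangle\le\eta\|\Delta\|.$$

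*Proof.* Let $A$ be the matrix with rows $A_i$, and put $z_i=\langle A_i,X^\star\rangle$. Let $I$ be the set of indices at which $\langle A_i,X^\star+\Delta\rangle$ and $z_i$ have different signs. Then $|z_i|\le|\langle A_i,\Delta\rangle|$ on $I$, and
$$\mathcal H(X^\star+\Delta)-\Delta=\frac1nA^\top A\Delta-\Delta+\frac2n\sum_{i\in I}z_iA_i.\tag{D.1}$$

Lemma E.3 for $\mathcal K+\mathcal K$, followed by polarization, gives $|\frac1n\langle Aw,Aw'\rangle-\langle w,w'\rangle|\le\eta/2$ for all $w,w'\in\mathcal K$.

Next, apply Lemma E.3 to each set $J$ of $\lfloor\gamma n\rfloor$ rows, with $u^2=2\gamma n\log(e/\gamma)$. For small $\gamma=\gamma(\eta)$, a union bound gives $\|A_Jw\|^2\le\eta n/4$ for all such $J$ and all $w\in\mathcal K$.

With the stated probability, at most $\gamma n/2$ indices satisfy $|z_i|\le\gamma/4$. Since $\|A\Delta\|^2\le2n\|\Delta\|^2$, for small $c$ we have
$$|I|\le\gamma n/2+16\|A\Delta\|^2/\gamma^2\le\gamma n.$$
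The last term of (D.1) therefore contributes at most $\frac2n\|A_Iw\|\|A_I\Delta\|\le\eta\|\Delta\|/2$. ∎

### D.1 Proof of Theorem 5.1

By scaling, assume $\|X^\star\|=1$.

*Initialization.* By Chebyshev's inequality, $|\hat s-1|$ is below any prescribed constant with probability $1-C/n$. For $\hat s\in[\frac12,2]$, Assumption 2.2 holds with $\lambda=\hat se^{-\hat s^2/2}/\sqrt\pi\gtrsim1$. By Theorem 3.2, Lemma 2.1 and (2.1), $\mathrm{dist}(X_0,X^\star)$ is below any prescribed constant with probability $1-C/T_{\rm df}$. Choose the sign of $X^\star$ that attains this distance.

*Contraction.* Let $\mathcal K$ consist of the tensors $\sum_a\langle\psi',L^+_a\psi\rangle e_a$ with $\|\psi\|,\|\psi'\|\le1$. This is a symmetric subset of the unit ball, and $\sup_{w\in\mathcal K}\langle w,Z\rangle=\|L^+(Z)\|$. Lemma B.2 with one summand gives $\omega^2(\mathcal K)\lesssim N_2(\ell)$.

If $\Delta\in\mathbb T_{2r}$ has unit norm, some $w\in\mathcal K$ satisfies $\langle w,\Delta\rangle=1$. This forces $w=\Delta$. Lemma D.1 thus applies to $\Delta=X_t-X^\star$, and gives
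$$\|L^+(\mathcal H(X_t)-\Delta)\|\le\eta\|\Delta\|.$$

If $\Delta=0$, the iteration is stationary. Otherwise write $\mathcal D(\mathcal H(X_t))=\sigma\|\Delta\|w$, where $w\in\mathcal K$ and $\sigma\|\Delta\|=\langle w,\mathcal H(X_t)\rangle=\|L^+(\mathcal H(X_t))\|$. Then $\sigma\ge1-\eta$ and $\langle w,\Delta\rangle\ge(\sigma-\eta)\|\Delta\|$. For $\eta\le1/2$, it follows that
$$\frac{\|\mathcal D(\mathcal H(X_t))-\Delta\|^2}{\|\Delta\|^2}\le\sigma^2-2\sigma(\sigma-\eta)+1=1+\eta^2-(\sigma-\eta)^2\le4\eta.$$
Take $\eta=(4+4\sqrt p)^{-2}$. By (2.1), $\|X_{t+1}-X^\star\|\le\frac12\|X_t-X^\star\|$. Induction completes the proof. ∎

### D.2 Proof of Theorem 5.3

*Part (a).* Use the prior of Appendix C without conditioning on $\mathcal E$. Put $R=r^p$ and $Q=Q_1\otimes\cdots\otimes Q_p$. The norm and direction of $G$ are independent, and $\mathbb E\|G\|^{2u}\ge R^u$. Hence
$$\mathbb Eq^{2u}\le R^{-2u}\,\mathbb E\langle G',QG\rangle^{2u}=R^{-2u}(2u-1)!!\;\mathbb E\|QG\|^{2u}.$$
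Given $Q$, Gaussian concentration bounds the $L^{2u}$ norm of $\|QG\|$ by $\|Q\|_{\rm F}+C\sqrt u\|Q\|$. For $u\le r$, Lemma E.4 then gives
$$\big\|\|QG\|\big\|_{L^{2u}}\le\frac{(r+C\sqrt r)^p+Cr^{(p+1)/2}}{\sqrt D}=\frac{(1+o(1))R}{\sqrt D}.$$

In phase retrieval, $\lambda_j=1$ for even $j$ and $\lambda_j=0$ for odd $j$. So the odd coefficients $c_t$ vanish, and $c_{2u}=\binom{n+u-1}u\le(n+r)^u/u!$. Using $(2u-1)!!\le2^uu!$ in Lemma C.1, we eventually have
$$\mathrm{Adv}_r^2\le\sum_{u\ge1}\Big(\frac{(2+o(1))(n+r)}D\Big)^u\le\sum_{u\ge1}(1-\varepsilon)^u\le\frac1\varepsilon.$$

*Part (b).* From $(\frac12+\frac\varepsilon3)D$ real Gaussian magnitudes, a polynomial-time spectral method returns a unit vector $v$ for which $|\langle v,X^\star\rangle|$ converges in probability to a positive constant. See Mondelli and Montanari (2019), and Luo et al. (2019, Theorem 1 and Remark 2).

With $n_1=\lfloor\varepsilon D/3\rfloor$ fresh observations, form
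$$Z=\frac1{n_1}\sum_i(y_i^2-1)\langle A_i,v\rangle A_i.$$
Given $v$, its mean is $\bar Z=2\langle v,X^\star\rangle X^\star$. Within $\mathrm{span}\{v,X^\star\}$, its error is $O_P(n_1^{-1/2})$. On the orthogonal complement, it is conditionally an isotropic Gaussian of variance $O_P(1/n_1)$. Hence
$$\|\mathcal M_1(Z-\bar Z)\|=O_P\Big(\sqrt{(d_1+D/d_1)/n_1}\Big)=O_P(\underline d^{-1/2}).$$
Let $\mathcal S_r$ denote the best rank-$r$ approximation in mode 1. Then $\|\mathcal S_r(Z)-\bar Z\|\le2\sqrt{2r}\,\|\mathcal M_1(Z-\bar Z)\|=o_P(1)$. Normalizing $\mathcal S_r(Z)$ gives $X_0$ with $\|X_0-X^\star\|=o_P(1)$, after choosing the sign of $X^\star$.

On the remaining observations, iterate $X_{t+1}=\mathcal S_r(X_t-\mathcal H(X_t))$. Let $\mathcal K$ be the set of tensors in the unit ball with mode-1 rank at most $2r$. Then $\omega^2(\mathcal K)\lesssim r(d_1+D/d_1)=o(D)$. The optimality of $\mathcal S_r$ implies
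$$\|X_{t+1}-X^\star\|\le2\sup_{w\in\mathcal K}\langle w,X_t-X^\star-\mathcal H(X_t)\rangle.$$
Lemma D.1 with $\eta=1/4$ shows that the error halves at every step. ∎

## Appendix E. Technical Lemmas

**Lemma E.1 (Schur–Weyl duality and Jucys–Murphy elements; Fulton and Harris, 1991; Okounkov and Vershik, 1996).** *On $(\mathbb R^d)^{\otimes N}$, let $J_i$ be the sum of the transpositions $(h\ i)$ over $h<i$. The $J_i$ are commuting symmetric matrices. Their joint eigenspaces $V_{\mathsf t}$ are indexed by the standard Young tableaux $\mathsf t$ with $N$ boxes and at most $d$ rows, and they satisfy the following.*

1. *On $V_{\mathsf t}$, the matrix $J_i$ equals the column index minus the row index of box $i$.*
2. *$V_{\mathsf t}\otimes\mathbb R^d$ is the sum of the $V_{\mathsf t'}$ over the one-box extensions $\mathsf t'$ of $\mathsf t$.*
3. *$V_{\mathsf t}$ is the irreducible $GL_d$-module whose highest weight is the shape of $\mathsf t$. Its dimension is the number of semistandard tableaux of that shape with entries in $[d]$.*
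4. *The sum of the $V_{\mathsf t}$ of a given shape is invariant under all permutations of the factors.*

**Lemma E.2 (Tropp, 2015, Theorems 4.1.1 and 5.1.1).** *Let all matrices have at most $e^t$ rows and columns, where $t\ge1$.*

*(a) For fixed $F_i$ and independent random signs $\epsilon_i$,*
$$\mathbb E\Big\|\sum_i\epsilon_iF_i\Big\|\lesssim\sqrt t\,\max\Big\{\Big\|\sum_iF_iF_i^\top\Big\|,\Big\|\sum_iF_i^\top F_i\Big\|\Big\}^{1/2}.$$

*(b) For independent $F_i$ with $0\preceq F_i\preceq RI$, we have $\mathbb E\|\sum_iF_i\|\lesssim\|\sum_i\mathbb EF_i\|+tR$.*

**Lemma E.3 (Matrix deviation inequality; Vershynin, 2018, Section 9.1).** *Let $A$ be an $m\times D$ standard Gaussian matrix, and let $\mathcal K$ be a symmetric set of radius at most $2$. With probability at least $1-2e^{-u^2}$,*
$$\sup_{w\in\mathcal K}\big|\|Aw\|-\sqrt m\|w\|\big|\lesssim\omega(\mathcal K)+u.$$

**Lemma E.4 (Corners of Haar matrices).** *Let $Q$ be the $r\times r$ corner of a Haar orthogonal $d\times d$ matrix. Then $\mathbb E\|Q\|_{\rm F}^2=r^2/d$ and $\mathbb E\|Q\|\lesssim\sqrt{r/d}$. If $F$ is a 1-Lipschitz function of the singular values of $Q$, then $\|F-\mathbb EF\|_{L^t}\lesssim\sqrt{t/d}$ for all $t\ge1$.*

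*Proof.* Each entry has variance $1/d$. For unit vectors $u,v$, the variable $u^\top Qv$ is a coordinate of a uniform point on the sphere, so a net argument bounds $\mathbb E\|Q\|$. The ordered singular values are 1-Lipschitz in Frobenius norm and have the same law under $O(d)$ and $SO(d)$. The last claim is therefore concentration of measure on $SO(d)$ (Meckes, 2019, Chapter 5). It is trivial for $d\le2$. ∎
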